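\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Op}{\mathcal O}
\newcommand{\Man}{\mathbf{Man}}
\newcommand{\pr}{\mathsf p}
\newcommand{\rs}[1]{\overline{#1}\,}
\newcommand{\gax}[1]{\textup{\textbf{[G.#1]}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title{Axioms for the Category of Smooth Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

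\begin{document}
\maketitle

\begin{abstract}
Differential restriction categories and tangent categories have many models besides the classical one. We give conditions which single out the classical model. Five axioms, which mention no field, norm or difference quotient, force a tangent restriction category of characteristic zero to consist of manifolds and smooth maps over a local field, with the usual tangent bundle. The chief axiom is the inverse function theorem. It follows that smooth manifolds have a universal property, and that there is exactly one maximal model for each place of $\Q$. A sixth axiom, together with closure under retracts and gluing, leaves exactly two models up to equivalence: smooth manifolds and complex manifolds.
\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{CCG}, Cockett, Cruttwell and Gallagher introduced differential restriction categories, in order to describe by algebraic means the smooth maps defined on open subsets of $\R^n$. Gluing the objects of such a category leads to the tangent categories of \cite{Ros,CC14}, which now serve differential geometry, algebraic geometry and the semantics of computation. This variety of models is much of the value of the theory. However, it leaves a basic question unanswered: what distinguishes the model which the axioms were written to describe? Lawvere answered the corresponding question for sets \cite{Law}, and Heunen and Kornell answered it for Hilbert spaces \cite{HK}. In this paper we answer it for smooth manifolds.

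The difficulty is that the equations do not tie the derivative of a map to its values. Even when the objects are the spaces $\R^n$ and the maps are ordinary analytic functions, the derivative of $e^x$ can be $2e^x$ (Example \ref{ex:sharp}). In general there are no scalars and no negatives, and an object need not resemble its tangent spaces. Our main observation is that the inverse function theorem, which can be stated in any tangent restriction category, repairs all of this.

We call a tangent restriction category \emph{geometric} when it satisfies five conditions. Maps are determined by points; the restriction idempotents on a tangent space form a continuous lattice; any nonzero tangent vector can be mapped to any other; the inverse function theorem holds; and some second derivative is nonzero. Suppose that, in addition, nonzero tangent vectors have infinite additive order. We construct a field $K$, which is $\R$, $\C$ or a finite extension of some $\Q_p$, and show that every object is a manifold over $K$, every map is smooth, and the abstract tangent bundle is the classical one (Theorem \ref{thm:rep}).

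This has two main consequences. The first is a universal property: smooth manifolds form the terminal geometric category with connected tangent spaces (Theorem \ref{thm:terminal}). More generally, the maximal models of characteristic zero are the categories of manifolds over $\R$ and over the fields $\Q_p$. The second is a categoricity theorem. If we add a completeness axiom, and ask that idempotents split and atlases glue, then only smooth manifolds and complex manifolds remain (Theorem \ref{thm:main}); the existence of a bump function decides between them. The standard model of \cite{CCG} is characterized in the same way (Corollary \ref{cor:drc}).

We proceed as follows. Section \ref{sec:review} recalls the background. Section \ref{sec:axioms} states the five axioms, with examples showing that each is needed. In Section \ref{sec:field} we construct the field, and in Section \ref{sec:smooth} we prove that all maps are smooth and derive the universal property. Section \ref{sec:complete} treats the completeness axiom, and Section \ref{sec:conclusion} records what is left open.

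Before starting, we compare these results with earlier work. Garner \cite{Gar} embeds every small tangent category in a representable one, and Plotkin \cite{Plo} proves that the usual rules for partial derivatives yield all equations valid for smooth functions. Neither result is meant to distinguish the classical model from the others. Schwarz \cite{Sch} constrains the tangent structures on a category which already has a notion of dimension. Synthetic differential geometry \cite{Kock}, Fermat theories \cite{DK} and the calculus of Bertram, Gl\"ockner and Neeb \cite{BGN} begin with a ring, and postulate the existence of infinitesimal or finite difference quotients. The smooth spaces compared in \cite{Sta}, and the universal property of derived manifolds in \cite{CS}, take ordinary smooth maps as given; similarly, the study of the chain rule in \cite{AKM} takes $C^1$ functions as given. Here the ring, the difference quotients and the charts all have to be constructed. We know of no earlier characterization of smooth manifolds among tangent categories.

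Two of our steps have recognizable ancestors. Obtaining a field from an irreducible action by Schur's lemma is familiar from Zilber's field theorem (see \cite{Poi}). That strict differentiability implies the inverse function theorem is classical \cite{Lea}. Our Theorem \ref{thm:strict} is a converse, and the rank one perturbation in its proof is of the kind used in \cite{DLR} to measure the distance to singularity.

\section{Restriction and tangent categories review}\label{sec:review}

In this section we fix notation and state the facts we shall use. Categories are locally small. Juxtaposition of abstract maps denotes composition in diagrammatic order, while $\circ$ has its usual meaning.

\subsection{Restriction categories}

A \textbf{restriction category} \cite{CL} assigns to each $f:M\to N$ a map $\rs f:M\to M$, thought of as the domain of $f$, such that
\[
\rs f f=f,\qquad \rs f\rs g=\rs g\rs f,\qquad \rs{\rs g f}=\rs g\rs f,\qquad f\rs h=\rs{fh}f .
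\]
A map is \textbf{total} if $\rs f=1$, and a \textbf{restriction idempotent} if $\rs f=f$. We write $\Op(M)$ for the set of restriction idempotents on $M$. A \textbf{partial isomorphism} is a map $f$ for which there is a $g$ with $fg=\rs f$ and $gf=\rs g$; we write $g=f^{-1}$. A \textbf{restriction functor} is a functor preserving restrictions.

One writes $f\le g$ if $\rs fg=f$, and calls $f,g$ compatible if $\rs fg=\rs gf$. The category \textbf{has joins} if every set of pairwise compatible parallel maps has a join, preserved by composition. The empty join is written $\emptyset$. The category is \textbf{cartesian} if it has a restriction terminal object $1$ and restriction products. These are products for the total maps, and the pairing of arbitrary maps satisfies $\rs{\langle f,g\rangle}=\rs f\rs g$. See \cite[Section 2]{CCG} for details.

For $d,e\in\Op(M)$, we write $d\ll e$ if every family whose join is above $e$ has a finite subfamily whose join is above $d$. The lattice $\Op(M)$ is \textbf{continuous} if each $e$ is the join of the $d\ll e$.

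\subsection{Tangent structure}

By a \textbf{tangent restriction category} we mean a cartesian restriction category with joins, equipped with tangent structure in the sense of \cite[Section 6]{CC14}, whose tangent functor preserves products. We need only the following parts of the definition.

The total maps form a cartesian tangent category. Thus there is a functor $T$ with a projection $\pr:TM\to M$, whose fibre powers are written $T_nM$. There are maps $0:M\to TM$ and $+:T_2M\to TM$ making $\pr$ a bundle of commutative monoids, a vertical lift $\ell:TM\to T^2M$, and a flip $c:T^2M\to T^2M$. Moreover, $T$ and the $T_n$ are restriction functors on the whole category, and $\pr,0,+,\ell,c$ and the projections $T_n\to T$ are natural for all maps. In particular $\rs{Tf}=\rs{\pr f}$.

A \textbf{differential object} is a total commutative monoid $V$ with an isomorphism $TV\cong V\times V$ under which, writing the direction before the base point,
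\begin{equation}\label{eq:coords}
\begin{gathered}
\pr(v,x)=x,\qquad 0(x)=(0,x),\qquad +(u,v,x)=(u+v,x),\\
\ell(w,x)=(w,0,0,x),\qquad c(w,u,v,x)=(w,v,u,x),
\end{gathered}
\end{equation}
and under which $T$ of the monoid structure is the componentwise one. Finite products of differential objects are differential objects. A \textbf{tangent space} at a total map $x:1\to M$ is a pullback of $\pr$ along $x$ which is preserved by each $T^n$. Every tangent space is a differential object, with the addition of the fibre. For these facts see \cite[Section 4]{CC14} and \cite[Section 3]{CC18}. Conversely, a differential object is isomorphic to its tangent space at $0$.

For a map $f:V\to W$ of differential objects, we write $D[f]:V\times V\to W$ for the first component of $Tf$. Every differential restriction category with joins is a tangent restriction category in which all objects are differential, and $D$ is then the given operator \cite[Section 6]{CC14}. From now on, $V,W,Z$ denote differential objects.

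\subsection{Manifolds over a local field}

Let $K$ be $\R$, $\C$ or a finite extension of $\Q_p$. A function $f$ from an open subset of $K^n$ to $K^m$ is \textbf{strictly differentiable} at $a$, with $K$-linear derivative $L$, if
\[
\frac{\|f(x)-f(y)-L(x-y)\|}{\|x-y\|}\longrightarrow0\qquad\text{as }x,y\to a,\ x\ne y .
\]
We call $f$ \textbf{smooth} if it and all its iterated partial derivatives are strictly differentiable everywhere, and the order of partial differentiation is immaterial. Over $\R$ this means $C^\infty$, and over $\C$ it means holomorphic. In the $p$-adic case we ask nothing of higher difference quotients.

The chain rule and the inverse function theorem hold for strictly differentiable maps \cite[\S1]{Bou}, and so for smooth maps by the usual induction. We therefore have a tangent restriction category $\Man_K$ of smooth $K$-manifolds and smooth maps defined on open subsets. As in Grandis's construction \cite{Gra}, manifolds need not be Hausdorff, second countable or of constant dimension.

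\begin{lemma}\label{lem:standard}
Up to isomorphism, the differential objects of $\Man_K$ are the spaces $K^n$ with their usual structure.
\end{lemma}

\begin{proof}
Over $0$, the isomorphism $TV\cong V\times V$ gives an additive diffeomorphism $T_0V\to V$. So we may take $V=K^n$ as a manifold and as a monoid. The first component of the isomorphism is additive and vanishes on the zero section. In the usual coordinates it is therefore $(v,x)\mapsto\lambda v$ for a linear bijection $\lambda$. The formula for $\ell$ gives $\lambda^2=\lambda$, so $\lambda=1$.
\end{proof}

\section{Geometric categories}\label{sec:axioms}

The axioms are most easily stated in terms of points, so we begin with these.

\subsection{Points and derivatives}

A \textbf{point} of $M$ is a total map $1\to M$, and $|M|$ is the set of points. We often write $x\in M$ for $x\in|M|$.

\begin{definition}
A tangent restriction category is \textbf{well-pointed} if $\Op(1)$ has exactly two elements, and parallel maps $f,g$ are equal whenever $xf=xg$ for all points $x$.
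\end{definition}

In such a category each $xf$ is either a point or $\emptyset$. So maps may be identified with certain partial functions between sets of points, which we call \textbf{admissible}. This identification respects restrictions, products and joins. The restriction idempotents on $M$ become the open sets of a topology on $|M|$, and admissible functions are continuous with open domain. Constant functions are admissible. Since we have joins, so is any partial function which is admissible near each point of its domain. Note that $|M\times N|$ need not carry the product topology.

The fibre $T_xM$ of $|TM|$ over $x$ is a commutative monoid, and a map $f$ defined at $x$ induces an additive function $T_xf$. For $f:V\to W$ defined at $a$, put
\[
f'(a)v=D[f](v,a),\qquad f''(a)(u,v)=D^2[f](0,u,v,a).
\]
A total map $f$ is \textbf{linear} if $f'(a)=f$ for all $a$, and $\Lambda(V,W)$ is the set of linear maps. A total map $B$ of two variables is \textbf{bilinear} if $B(x,-)$ and $B(-,y)$ are linear for all points $x,y$. Linearity over a field will always be indicated by naming the field.

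\begin{lemma}\label{lem:rules}
In a well-pointed tangent restriction category:
\begin{enumerate}[(i)]
\item $f'(a)$ is total and additive, and depends only on $f$ near $a$;
\item $(g\circ f)'(a)=g'(f(a))\circ f'(a)$, derivatives preserve pairings and sums, constants have derivative zero, and identities and projections are linear;
\item $f''(a)$ is symmetric, and $D^2[f](w,u,v,a)=f'(a)w+f''(a)(u,v)$;
\item $f'(a)$ is linear and $f''(a)$ is bilinear;
\item if $B$ is bilinear, then $B'(x,y)(u,v)=B(u,y)+B(x,v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from the definition of differential object, since $T$ is a restriction functor preserving products, and $0$ and $+$ are natural.

For (iii), naturality of $\ell$ gives $D^2[f](w,0,0,a)=f'(a)w$, and naturality of $c$ says that $D^2[f](w,u,v,a)$ is symmetric in $u,v$. It is also additive in the pair $(w,u)$. Hence
\[
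D^2[f](w,0,v,a)=D^2[f](w,v,0,a)=f'(a)w+D^2[f](0,0,v,a)=f'(a)w ,
\]
and additivity gives (iii). This equation also says that $f'(a)$ is linear. Since $f''(a)(-,v)$ is the derivative at $a$ of $x\mapsto f'(x)v$, it is linear too, and (iv) follows by symmetry. For (v), write $(u,v)=(u,0)+(0,v)$ and use the chain rule.
\end{proof}

In particular, linear maps are additive, and are closed under composition, pairing and sums.

\subsection{Definition and examples}

\begin{definition}
A \textbf{geometric category} is, in this paper, a tangent restriction category such that:
\begin{description}
\item[\gax1] it is well-pointed;
\item[\gax2] there is a tangent space $V$ at each point, and $\Op(V)$ is continuous;
\item[\gax3] if $v\in T_xM$ is nonzero and $w\in T_yN$, there is a map $f:M\to N$ with $Tf(v)=w$;
\item[\gax4] if $T_xf$ is bijective, there is a restriction idempotent $e$ containing $x$ for which $ef$ is a partial isomorphism;
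\item[\gax5] $f''(a)(u,v)\ne0$ for some map $f$ of differential objects and some points $a,u,v$.
\end{description}
It has \textbf{characteristic zero} if $nv\ne0$ for all nonzero tangent vectors $v$ and all $n\ge1$.
\end{definition}

Axiom \gax2 is a finiteness condition, \gax3 says that there is only one kind of direction, and \gax4 is the inverse function theorem.

Each $\Man_K$ is geometric, as is the standard model of \cite{CCG}. So are many smaller categories, such as real analytic manifolds, $p$-adic analytic manifolds, and the spaces $\R^n$ with the partial maps which are locally Nash. The next examples, which are not used in the proofs, show that no hypothesis can be omitted from Theorem \ref{thm:rep}.

\begin{example}\label{ex:sharp}
Each of the following is a differential restriction category with joins. The first five fail the correspondingly numbered axiom, and satisfy the other four.
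\begin{enumerate}[(1)]
\item Let a map $\R^n\to\R^m$ be a subset $S\subseteq\R^n$ with an arbitrary choice of smooth germ at each point of $S$. This is a variant of the classical completion studied in \cite{CCG}. Every subset is a restriction idempotent, and the derivative is unrelated to the values.

\item Take real Banach spaces and smooth maps on open subsets. Here \gax3 follows from the Hahn--Banach theorem, and \gax4 from the open mapping and inverse function theorems.

\item Take as objects the pairs $(m,n)$, with points $\R^m\times\R^n$. Take the maps with open domain which are locally of the form $(x,y)\mapsto(g(x),h(x,y))$, where $g$ is smooth, and $h$ and all its $y$-derivatives exist and are continuous. Let the derivative in the direction $(u,v)$ be $(g'(x)u,\partial_yh(x,y)v)$. Axiom \gax4 is the inverse function theorem with a continuous parameter. Every continuous function is a map $(1,0)\to(0,1)$, with derivative zero.

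\item Take the spaces $\R^n$, and the maps built locally from constants and coordinates by sums, products and $\exp$. These exponential polynomials form the free exponential ring over $\R$ on the coordinates \cite{vdD}. We may therefore define partial derivatives by the usual rules, except that $\partial_i e^f=2e^f\partial_if$. The chain rule and the symmetry of second derivatives follow by induction on expressions.

\item Take the vector spaces over any field, with the total affine maps and the empty maps.

\item Let $L=\F_p((t))$ and $L_j=\F_p((t^{p^j}))$. Take the spaces $L^n$, and the maps which near each point are analytic over some $L_j$. This category is geometric, but not of characteristic zero. The additive endomorphisms of $L$ commuting with $\Lambda(L,L)$ form the field $\bigcap_jL_j=\F_p$. So there is no infinite field over which all derivatives are linear.
\end{enumerate}
\end{example}

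\section{The field of scalars}\label{sec:field}

Throughout this section $\X$ is a geometric category. We first show that its differential objects are locally compact abelian groups, then identify these groups, and finally extract the field.

\subsection{Negatives and topology}

Everything in this section rests on the following supply of maps.

\begin{lemma}\label{lem:supply}
Let $z\in Z$ be nonzero.
\begin{enumerate}[(i)]
\item For every $w\in W$ there is a linear map $Z\to W$ sending $z$ to $w$.
\item There is a bilinear map $B:Z\times Z\to Z$ with $B(z,z)=z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), apply \gax3 to the tangent vectors $(z,0)$ and $(w,0)$, and take the derivative at $0$ of the resulting map. For (ii), take $f,a,u,v$ as in \gax5. By (i) there are linear maps $r,s,t$ with $r(z)=u$, $s(z)=v$ and $t(f''(a)(u,v))=z$. Put $B(x,y)=t(f''(a)(r(x),s(y)))$.
\end{proof}

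\begin{proposition}\label{prop:lca}
In a geometric category:
\begin{enumerate}[(i)]
\item the inverse of a bijective linear map is linear;
\item each $|Z|$ is an abelian group, and negation is linear;
\item each $|Z|$ is Hausdorff and locally compact;
\item each $|Z|$ is a topological group, which is not discrete unless it is zero;
\item $|V\times W|$ has the product topology.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By \gax4 the inverse function is admissible near each point, and hence admissible. It is linear by the chain rule.

(ii) Let $z\ne0$, take $B$ as in Lemma \ref{lem:supply}, and put $f(x)=x+B(x,x)$. Then $f(0)=0$ and $f'(0)=1$. By \gax4 there is a map $g$ with $g(f(x))=x$ near $0$. The chain rule gives $g'(0)=1$ and, for $x$ near $0$,
\[
D[g]\bigl(z+B(z,x)+B(x,z),\,f(x)\bigr)=z .
\]
Differentiate this at $x=0$ in the direction $z$. By Lemma \ref{lem:rules}(iii) we obtain
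\[
z+z+g''(0)(z,z)=0,
\]
so $z$ has an additive inverse. Now $(x,y)\mapsto(x,x+y)$ is a linear bijection. Its inverse is linear by (i), and therefore so is negation.

(iii) With $z$ and $B$ as before, put $f(x)=x-B(x,x)$. Then $f'(0)=1$ and $f(0)=f(z)=0$. By \gax4, $f$ restricts to a partial isomorphism on an open set $U\ni0$; call its inverse $g$. As $f$ is injective on $U$, we have $z\notin U$. Since $z\ne0$ was arbitrary and translations are homeomorphisms, points are closed. Hence
\[
\{x: g(f(x))-x\text{ is defined and nonzero}\}
\]
is open. It contains $z$ and is disjoint from $U$. Translating, we see that $|Z|$ is Hausdorff.

By \gax2, each point lies in an open set $U$ with $U\ll U'\ll|Z|$ for some $U'$. If $y\notin U'$, then $U'$ is covered by open sets whose closures omit $y$, and finitely many of these cover $U$. So the closure $C$ of $U$ lies in $U'$. Any open cover of $C$, together with the complement of $C$, has a finite subfamily covering $U'$. Thus $C$ is compact.

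(iv) Ellis's theorem \cite{Ell} states that a group with a locally compact Hausdorff topology, in which multiplication is separately continuous, is a topological group. It applies since translations are admissible. If $\{0\}$ is open, then the identity agrees near $0$ with a constant, so its derivative is zero and $|Z|=0$.

(v) The projections are continuous. By (iv) for $V\times W$, the function $(v,w)\mapsto(v,0)+(0,w)$ is continuous from the product topology to $|V\times W|$.
\end{proof}

\subsection{The base field}

We use three facts about locally compact abelian groups \cite{HR}. A connected one is the product of some $\R^n$ and a compact group. A totally disconnected one has a neighbourhood base of compact open subgroups. The characters of a compact one separate points and form a discrete group.

\begin{proposition}\label{prop:base}
In a geometric category:
\begin{enumerate}[(i)]
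\item each $|Z|$ is either totally disconnected or isomorphic to some $\R^n$;
\item in characteristic zero, there is a field $k$, equal to $\R$ or some $\Q_p$, such that every $|Z|$ is isomorphic as a topological group to some $k^n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Z$ be nonzero. By Lemma \ref{lem:supply}(i), the only subgroups of $Z$ stable under $\Lambda(Z,Z)$ are $0$ and $Z$.

(i) The identity component is stable, so $Z$ is totally disconnected or connected. In the second case $Z\cong\R^n\times C$. Here $C$ is the largest compact subgroup, so it too is stable. Suppose that $C=Z$, and take $z$ and $B$ as in Lemma \ref{lem:supply}. For each character $\chi$, the function $x\mapsto\chi(B(x,-))$ is continuous from the connected space $Z$ to its discrete dual. It is trivial at $0$, and hence everywhere. Thus $\chi(z)=\chi(B(z,z))=1$ for all $\chi$, which is impossible. So $C=0$.

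(ii) If no nonzero $Z$ is totally disconnected, take $k=\R$. Otherwise, such a $Z$ has a compact open subgroup, which is nonzero as $Z$ is not discrete. This subgroup is profinite, and so is the product of its Sylow subgroups. Thus there are a prime $p$ and a nonzero $z$ with $p^mz\to0$. By Lemma \ref{lem:supply}(i), $p^mw\to0$ for every point $w$ of every differential object. By (i), all of them are then totally disconnected.

Now let $Z$ be any nonzero differential object, and $C$ a compact open subgroup. The finite discrete quotients of $C$ are $p$-groups, so $C$ is a compact $\Z_p$-module. Multiplication by $p$ is injective on $Z$, and its image is stable, so it is bijective. By Proposition \ref{prop:lca}(i) it is a homeomorphism. Hence $pC$ is open and $C/pC$ is finite. By Nakayama's lemma for compact modules, $C$ is finitely generated; being torsion-free, it is isomorphic to some $\Z_p^n$. Finally $Z=\bigcup_mp^{-m}C\cong\Q_p^n$.
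\end{proof}

We call $k$ the \textbf{base field} of $\X$. By (i), the tangent spaces are connected exactly when $\X$ has characteristic zero and base field $\R$. Since $\Q$ is dense in $k$, every continuous additive map between differential objects is $k$-linear.

\subsection{Linear and polynomial maps}

The converse can fail, as it does in $\Man_\C$. We now find the field which describes the linear maps exactly.

\begin{theorem}\label{thm:field}
Let $\X$ be geometric of characteristic zero. There are a finite extension $K$ of $k$, and $K$-vector space structures on the differential objects extending their $k$-vector space structures, such that:
\begin{enumerate}[(i)]
\item $\Lambda(V,W)=\Hom_K(V,W)$ for all $V,W$;
\item every $K$-polynomial function $V\to W$ is admissible.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) First fix a nonzero $Z$, with $z$ and $B$ as in Lemma \ref{lem:supply}. Then $A=\Lambda(Z,Z)$ is a subring of $\End_k(Z)$, although we do not yet know that it contains $k$. Put
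\[
I=\{a\in A:\lambda a\in A\text{ for all }\lambda\in k\}.
\]
This is a two-sided ideal of $A$ and a $k$-subspace of $\End_k(Z)$. It contains $B(z,-)$, since $\lambda B(z,-)=B(\lambda z,-)$. Composing $B(z,-)$ on both sides with maps from Lemma \ref{lem:supply}(i), we see that $Iv=Z$ for every $v\ne0$.

Thus $Z$ is a faithful simple module over the finite-dimensional $k$-algebra $k+I$. By Wedderburn's theorem, this algebra is simple and equal to $\End_{K_Z}(Z)$, where its commutant $K_Z$ is a finite-dimensional division algebra over $k$. As $I$ is a nonzero ideal of $k+I$, it contains $1$. Hence
\[
A=I=\End_{K_Z}(Z).
\]
Elements $\alpha,\beta\in K_Z$ commute with each $B(x,-)$ and $B(-,y)$, so
\[
\alpha(\beta z)=B(\alpha z,\beta z)=\beta(\alpha z).
\]
Since nonzero elements of $K_Z$ are invertible, $K_Z$ is commutative.

Now fix a nonzero $V_0$, and put $K=K_{V_0}$. Given $W$, let $Z=V_0\times W$. The field $K_Z$ commutes with the two coordinate idempotents, so it acts on $V_0$ and on $W$. Composing with injections and projections shows that the linear maps among $V_0$ and $W$ are exactly the $K_Z$-linear ones. Taking the commutant of $\Lambda(V_0,V_0)$ then identifies $K_Z$ with $K$. So $W$ becomes a $K$-vector space, in such a way that (i) holds for maps $V_0\to W$ and $W\to V_0$.

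For arbitrary $V$, write $1_V=\sum_i s_i\circ r_i$ with $K$-linear maps $r_i:V\to V_0$ and $s_i:V_0\to V$. Any additive $a:V\to W$ equals $\sum_i(a\circ s_i)\circ r_i$. It is therefore linear if and only if it is $K$-linear. In particular, products carry the product vector space structure.

(ii) Take $z$ and $B$ as in Lemma \ref{lem:supply} for $V_0$. Consider the functions $\varphi:V\to K$ for which $x\mapsto\varphi(x)z$ is admissible. They include the constants and the $K$-linear functions, and are closed under sums. They are closed under products, since $B(\varphi(x)z,\psi(x)z)=\varphi(x)\psi(x)z$. So they include all polynomials. Composing with linear maps $V_0\to W$ and adding gives the result.
\end{proof}

We call $K$ the \textbf{field of scalars} of $\X$.

\section{Smooth structure}\label{sec:smooth}

In this section $\X$ is geometric of characteristic zero, with base field $k$ and field of scalars $K$. So far, a general admissible function is only known to be continuous.

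\subsection{Derivatives are limits of difference quotients}

If the abstract derivative were wrong at some point, a suitable linear perturbation of the identity would fail to be injective nearby. The perturbation depends on the pair of points involved, so we apply \gax4 to all such perturbations at once.

\begin{theorem}\label{thm:strict}
Every map $f:V\to W$ is strictly differentiable over $K$ at each point $a$ of its domain, with derivative $f'(a)$. Consequently $f$ is smooth.
\end{theorem}

\begin{proof}
The map $f'(a)$ is linear, and hence $K$-linear. Replacing $f$ by the admissible function $x\mapsto f(a+x)-f(a)-f'(a)x$, we may assume that $a=0$, $f(0)=0$ and $f'(0)=0$. Choose bases of $V$ and $W$, and use the maximum norms. If the first claim fails, there are $\varepsilon>0$ and sequences $x_n\ne y_n$, both tending to $0$, with
\[
\|f(x_n)-f(y_n)\|\ge\varepsilon\|x_n-y_n\|.
\]
Let $\lambda_n:W\to K$ be a coordinate at which $f(x_n)-f(y_n)$ has largest absolute value. Define $A_n\in\Hom_K(W,V)$ by
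\[
A_n(w)=\frac{\lambda_n(w)}{\lambda_n(f(x_n)-f(y_n))}\,(x_n-y_n).
\]
Then $\|A_n\|\le1/\varepsilon$ and
\begin{equation}\label{eq:collapse}
A_n(f(x_n)-f(y_n))=x_n-y_n .
\end{equation}
As $K$ is locally compact, we may pass to a subsequence with $A_n\to A_\infty$.

Use the basis of $W$ to identify $\Hom_K(W,V)$ with the differential object $P=V^{\dim W}$. By Theorem \ref{thm:field}, evaluation $P\times W\to V$ is admissible and bilinear. So we have a map
\[
F:V\times P\to V\times P,\qquad F(x,A)=\bigl(x-A(f(x)),\,A\bigr).
\]
By Lemma \ref{lem:rules}, its abstract derivative at $(0,A_\infty)$ is
\[
(h,H)\mapsto\bigl(h-H(f(0))-A_\infty(f'(0)h),\,H\bigr)=(h,H).
\]
By \gax4, $F$ is injective on a neighbourhood of $(0,A_\infty)$. But the distinct points $(x_n,A_n)$ and $(y_n,A_n)$ both tend to $(0,A_\infty)$, and they have the same image by \eqref{eq:collapse}. This contradiction proves the first claim.

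The classical partial derivatives of $f$ are now the functions $x\mapsto f'(x)v$, for $v$ a basis vector. These are admissible, so the first claim applies to them, and inductively to all iterated partial derivatives. Their order is immaterial by Lemma \ref{lem:rules}(iii).
\end{proof}

\subsection{Charts}

By a \textbf{chart} on an object $M$ we mean a partial isomorphism from $M$ to a differential object.

\begin{lemma}\label{lem:charts}
Every point of every object lies in the domain of a chart.
\end{lemma}

\begin{proof}
Let $V$ be the tangent space at $x\in M$. For $u:M\to W$ defined at $x$, let $du:V\to W$ be the first component of $Tu$, restricted to $V$. This is admissible and additive, and hence $k$-linear. It thus equals its classical derivative at $0$, and so is $K$-linear by Theorem \ref{thm:strict}.

By \gax3, for each nonzero $v\in V$ there is a $u:M\to V$ with $du(v)\ne0$. As $V$ has finite dimension, there are finitely many such maps $u_1,\dots,u_r$ for which $\langle du_1,\dots,du_r\rangle:V\to V^r$ is injective. Let $s$ be a $K$-linear left inverse, which is a linear map of $\X$ by Theorem \ref{thm:field}. Then $u=s\circ\langle u_1,\dots,u_r\rangle$ has $du=1$. By \gax4, it restricts to a chart around $x$.
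\end{proof}

\begin{definition}
An \textbf{extension} $F:\X\to\Y$ of geometric categories is a restriction functor which
\begin{itemize}
\item preserves finite products and the pullbacks $T_nM$;
\item is equipped with a natural isomorphism $FT\cong TF$ commuting with $\pr,0,+,\ell,c$;
\item is bijective on the points, and on the restriction idempotents, of each object.
\end{itemize}
\end{definition}

An extension induces homeomorphisms $|M|\to|FM|$, under which $f$ and $Ff$ are the same partial function. So it is faithful and preserves joins. It may add maps and objects, but it does not alter the spaces already present. Restriction of scalars $\Man_K\to\Man_k$ is an example.

\begin{theorem}\label{thm:rep}
Let $\X$ be a geometric category of characteristic zero, with field of scalars $K$. Then the charts make each $|M|$ a smooth $K$-manifold, and $|{-}|:\X\to\Man_K$ is an extension.
\end{theorem}

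\begin{proof}
Charts are homeomorphisms onto open subsets of finite-dimensional $K$-vector spaces, and they cover $|M|$ by Lemma \ref{lem:charts}. Transition functions, and the expressions of maps in charts, are admissible. They are therefore smooth by Theorem \ref{thm:strict}. This gives a restriction functor which is bijective on points and on restriction idempotents. It preserves products, since a product of charts is a chart.

If $u:M\to V$ is a chart, then $Tu:TM\to V\times V$ is a chart, defined exactly over the domain of $u$. If two charts on $M$ have transition function $\varphi$, the corresponding charts on $TM$ have transition function
\[
T\varphi(v,x)=(\varphi'(x)v,\varphi(x)).
\]
By Theorem \ref{thm:strict}, these are the transition functions of the classical tangent bundle. Matching the charts thus gives a diffeomorphism $|TM|\cong T|M|$. It is natural by the same formula, applied to the expression of a map in charts. Similarly, the charts $T_nu$ identify $|T_nM|$ with $T_n|M|$.

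Finally, in both categories $\pr,0,+,\ell,c$ are natural for partial maps, and so can be computed in charts. There they are given in both cases by \eqref{eq:coords}.
\end{proof}

For example, a topological manifold with no smooth structure cannot be the space of points of an object in any geometric category with connected tangent spaces.

\subsection{The universal property}

\begin{theorem}\label{thm:terminal}
Let $k$ be $\R$ or $\Q_p$. Every geometric category of characteristic zero with base field $k$ has an extension to $\Man_k$. Any two such extensions are related by a unique natural isomorphism, and this respects the tangent structure.
\end{theorem}

In particular, $\Man_\R$ is terminal, in the two-dimensional sense, among geometric categories with connected tangent spaces.

\begin{proof}
For existence, follow $|{-}|$ by restriction of scalars. Now let $F:\X\to\Man_k$ be any extension, and let $\theta_M:|M|\to FM$ be the induced homeomorphisms. These are natural, and naturality at the points $1\to M$ shows that there is no other candidate for the isomorphism.

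The functor $F$ carries a differential object $V$ to a differential object. By Lemma \ref{lem:standard}, $FV$ is a $k$-vector space with its usual structure. The homeomorphism $\theta_V$ is additive, so it is $k$-linear, and hence a diffeomorphism. Since $F$ preserves charts, every $\theta_M$ is a diffeomorphism.

It remains to compare the two resulting maps $|TM|\to T(FM)$. When $M=V$, both send $(v,x)$ to the classical tangent vector $\theta_V(v)$ at $\theta_V(x)$, again by Lemma \ref{lem:standard}. By naturality for charts, they agree for every $M$.
\end{proof}

Call a geometric category \textbf{maximal} if every extension of it is an equivalence. The next result may be compared with Ostrowski's classification of the completions of $\Q$.

\begin{corollary}
Up to equivalence, the maximal geometric categories of characteristic zero are $\Man_\R$ and the categories $\Man_{\Q_p}$, one for each prime $p$.
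\end{corollary}

\begin{proof}
A maximal category is equivalent to some $\Man_k$ by Theorem \ref{thm:terminal}, and these categories are distinguished by their base fields.

Conversely, let $F:\Man_k\to\Y$ be an extension. The differential object $F(k)$ has $k$ as its group of points. By Lemma \ref{lem:supply}(i), $\Y$ has characteristic zero, and then its base field and its field of scalars are both $k$. By Theorem \ref{thm:terminal}, each $M\to|FM|$ is a diffeomorphism. So every map $FM\to FN$ is a smooth function from $M$ to $N$, and $F$ is full.

Let $N$ be an object of $\Y$. By Theorem \ref{thm:field}, it is covered by charts of the form $u:N\to F(k^n)$. The evident bijection between the points of $N$ and those of $F|N|$ is locally the partial isomorphism $(F|u|)^{-1}\circ u$. Hence it is an isomorphism, and $F$ is an equivalence.
\end{proof}

A category can in general carry several tangent structures. The axioms remove this freedom.

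\begin{corollary}
A cartesian restriction category with joins has, up to isomorphism, at most one tangent structure which is geometric with connected tangent spaces.
\end{corollary}

\begin{proof}
Let $T$ and $S$ be two. Each makes all objects into real manifolds and all maps smooth. A differential object for $T$ is a Lie group for both smooth structures, with the same topology. Continuous homomorphisms of Lie groups are smooth, so the two structures agree on it. Using $T$-charts, they agree on every object. Thus $|SM|$ and $|TM|$ are both the classical tangent bundle, and we get a natural bijection $\alpha_M:|SM|\to|TM|$ commuting with the structure maps.

By symmetry, it suffices to show that $\alpha_M$ is admissible. Using $S$-charts, we may take $M$ to be a differential object $W$ for $S$. If $W$ has one point, then $\alpha_W$ is constant. Otherwise choose a nonzero functional $\lambda$ on $W$, linear over the scalars of $S$, and a vector $t\in T_0W$ on which the classical derivative of $\lambda$ is $1$. The polynomial map $m(v,x,s)=x+\lambda(s)v$ is admissible, and hence so is $\alpha_W(v,x)=Tm(0(v),0(x),t)$.
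\end{proof}

\section{Completeness and the standard model}\label{sec:complete}

Maximality refers to other categories. In this section we give a condition inside $\X$ which ensures that every smooth map is present. It also rules out positive characteristic and the $p$-adic fields.

\subsection{The completeness axiom}

Fix $V$, $W$ and $e\in\Op(V)$, and consider an unknown map $f:V\to W$ with $\rs f=e$. For $n\ge0$, the map $D^n[f]:V^{2^n}\to W$ has restriction $e_n=1\times\dots\times1\times e$.

\begin{definition}
A \textbf{constraint} of order $n$ is an equation
\[
a\,D^n[f]\,b=\emptyset,\qquad\text{where }a\in\Op(V^{2^n})\text{ and }b\in\Op(W).
\]
It is a \textbf{bound} if $b\vee d=1$ for some $d\ll1$. A set of constraints is \textbf{bounded} if, for each $n$, the idempotents $a$ in its bounds of order $n$ have join above $e_n$. A geometric category is \textbf{complete} if, for all $V,W,e$:
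\begin{description}
\item[\gax6] a bounded set of constraints has a solution whenever each of its finite subsets does.
\end{description}
\end{definition}

In terms of points, a constraint says that $D^n[f]$ maps $a$ into the complement of $b$. By Proposition \ref{prop:lca}(iii), it is a bound exactly when this complement is compact.

\begin{proposition}\label{prop:montel}
$\Man_\R$ and $\Man_\C$ are complete.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:standard}, $V$ and $W$ are vector spaces and $D$ is the usual derivative. For each finite subset $\sigma$ of the constraints, choose a solution $f_\sigma$. Take an ultrafilter on the set of these $\sigma$ which contains $\{\sigma:\sigma\supseteq\sigma_0\}$ for every $\sigma_0$.

A partial derivative of order $n$ has the form $D^n[f](t,-)$ for a fixed tuple $t$. If $C\subseteq e$ is compact, then $\{t\}\times C$ is covered by the sets $a$ of finitely many bounds. So this partial derivative of $f_\sigma$ is bounded on $C$, uniformly for all large $\sigma$. By the Arzel\`a--Ascoli theorem, the $f_\sigma$ converge along the ultrafilter, with all their derivatives, uniformly on compact sets. The limit is smooth, or holomorphic in the complex case. It satisfies every constraint, since the complement of each $b$ is closed.
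\end{proof}

\begin{proposition}\label{prop:full}
A complete geometric category has characteristic zero, its field of scalars $K$ is $\R$ or $\C$, and the extension $|{-}|:\X\to\Man_K$ is full.
\end{proposition}

\begin{proof}
Suppose that some nonzero $V$ is totally disconnected. Take $W=V$, and let $e$ be a compact open subgroup. Consider the constraints saying that $f$ maps each coset in $e$ of each open subgroup of $e$ into itself, and that $D^n[f]$ takes only the value $0$ for $n\ge1$. This set is bounded. Given finitely many of the constraints, intersect the subgroups involved, and send each coset of the intersection to one of its points. The resulting function is locally constant, so it is admissible and is a solution. By \gax6 the whole set has a solution. This must be the identity on $e$, and yet have derivative zero, which is impossible. The first two claims now follow from Proposition \ref{prop:base}(i) and Theorem \ref{thm:field}.

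For fullness, by charts and joins it suffices to consider a smooth function $\varphi:e\to W$, where $e\subseteq V$ is an open box or polydisc. There are $K$-polynomials converging to $\varphi$, with all derivatives, uniformly on compact subsets of $e$. This is the Weierstrass approximation theorem over $\R$, and Taylor expansion over $\C$.

Consider all constraints of the form ``$D^n[f]$ maps $a$ into the closed ball $Q$'', where $a$ has compact closure contained in $e_n$, and the classical derivative $D^n[\varphi]$ maps this closure into the interior of $Q$. This set is bounded. By Theorems \ref{thm:field} and \ref{thm:strict}, any finite subset is solved by the restriction to $e$ of a polynomial close to $\varphi$. So \gax6 gives an admissible solution $f$ of them all. The constraints of order $0$ put $f(x)$ in every ball about $\varphi(x)$. Hence $f=\varphi$.
\end{proof}

\subsection{The characterization}

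It remains to ensure that all objects are present. Following \cite{Gra}, an \textbf{atlas} is a set of objects $M_i$ with partial isomorphisms $\varphi_{ij}:M_i\to M_j$ such that $\varphi_{ii}\varphi_{ij}=\varphi_{ij}$, $\varphi_{ij}\varphi_{jl}\le\varphi_{il}$ and $\varphi_{ji}=\varphi_{ij}^{-1}$. It \textbf{glues} if there are an object $G$ and partial isomorphisms $g_i:M_i\to G$ with $g_ig_j^{-1}=\varphi_{ij}$ and $\bigvee_ig_i^{-1}g_i=1$.

\begin{theorem}\label{thm:main}
A tangent restriction category is equivalent to $\Man_\R$ or to $\Man_\C$ if and only if it satisfies \gax1--\gax6, its total idempotents split, and its atlases glue. The real case occurs exactly when some nonzero total map between differential objects vanishes on a nonempty restriction idempotent.
\end{theorem}

\begin{proof}
Both categories are geometric, they are complete by Proposition \ref{prop:montel}, and their atlases glue. That idempotents split is well known. Indeed, near a fixed point $0$ of an idempotent $r$, put $P=r'(0)$. The chart $x\mapsto Pr(x)+(1-P)(x-r(x))$ conjugates $r$ to $P$, so the fixed points form a submanifold.

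Conversely, suppose that $\X$ satisfies the conditions. By Theorem \ref{thm:rep} and Proposition \ref{prop:full}, we have a full and faithful extension $|{-}|:\X\to\Man_K$, with $K=\R$ or $\C$. We must show that it is essentially surjective.

By \gax5 there is a nonzero differential object. For each $n$, some power of it has a linear idempotent of rank $n$. Splitting this gives an object $E_n$ with $|E_n|\cong K^n$. Now let $N$ be any $K$-manifold, and cover it by charts. By fullness, the transition functions form an atlas in $\X$ on objects of the form $E_n$. If $G$ glues this atlas, then $|G|$ is covered by charts with the same images and the same transition functions as those of $N$. Hence $|G|\cong N$.

The last condition holds over $\R$ because of bump functions, and fails over $\C$ by the identity theorem.
\end{proof}

The Hausdorff, second countable manifolds are then picked out by conditions on the lattices $\Op(M)$. If we omit the gluing, we get a characterization of the category with which \cite{CCG} began.

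\begin{corollary}\label{cor:drc}
A differential restriction category with joins is equivalent to the category of smooth maps on open subsets of the spaces $\R^n$ if and only if it satisfies \gax1--\gax6, its total linear idempotents split, and some nonzero total map vanishes on a nonempty restriction idempotent. Without the last condition there is exactly one further model, the holomorphic maps on open subsets of the spaces $\C^n$.
\end{corollary}

\begin{proof}
The two categories have the stated properties by the arguments above. Conversely, in any model every object is a finite-dimensional vector space over $K=\R$ or $\C$, and every dimension occurs, as in the last proof. By Theorem \ref{thm:strict} and Proposition \ref{prop:full}, the maps are exactly the smooth ones, and $D$ is the usual derivative.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have recovered the real numbers, the difference quotient and local coordinates from conditions on a tangent restriction category. Three questions remain open.

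First, we have not classified the geometric categories of positive characteristic. Their tangent spaces are locally compact groups by Proposition \ref{prop:lca}, but Example \ref{ex:sharp}(6) shows that a single field of scalars cannot be expected. Second, one would like a structure theorem without \gax3, in which irregular behaviour is confined to triangular situations such as Example \ref{ex:sharp}(3). Third, local compactness is used both to find the field and to extract the limit $A_\infty$ in Theorem \ref{thm:strict}. A characterization of Banach manifolds would need a replacement for \gax2 which does both jobs.

\end{document}
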